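# The anomalous light cone of the Fibonacci XY chain: a correction and an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damanik, Lemm, Lukic and Yessen state that the Fibonacci XY chain obeys a Lieb–Robinson bound $Ce^{-\xi(d-vt^\alpha)}$ for every $\alpha$ above the one-body transport exponent $\alpha_u^+$. We show that this bound is false for every $\alpha<1$. The light cone is right, but the decay rate $\xi$ must decrease with time. We determine the sharp power of this decrease and give a short, self-contained proof of the corrected theorem. The proof does not use the trace map and covers every irrational frequency. We also prove that $\alpha_u^+<1$ for the Fibonacci chain at every positive coupling.

## 1. Introduction

### Setting

Fix $\lambda>0$, $\omega\in[0,1)$ and an irrational $\phi\in(0,1)$. The Fibonacci case is $\phi=(\sqrt5-1)/2$. With $\{\cdot\}$ denoting the fractional part, put
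$$\theta_x=\{x\phi+\omega\},\qquad h_x=\lambda\chi_{[1-\phi,1)}(\theta_x).$$
The spin chain and its dynamics are
$$\mathcal H_N=-\sum_{x=1}^{N-1}(\sigma^1_x\sigma^1_{x+1}+\sigma^2_x\sigma^2_{x+1})+\sum_{x=1}^Nh_x\sigma^3_x,\qquad A(t)=e^{it\mathcal H_N}Ae^{-it\mathcal H_N}.$$

Let $(Hu)_x=u_{x+1}+u_{x-1}+h_xu_x$ on $\ell^2(\{1,2,\dots\})$, with $u_0=0$. Set
$$P(r,t)=\sum_{y>r}|\langle\delta_y,e^{-itH}\delta_1\rangle|^2 .$$
The upper transport exponent is
$$\alpha_u^+=\inf\{b>0:\ P(t^b,t)=O(t^{-k})\text{ as }t\to\infty,\text{ for every }k\}.$$

For $0\le\gamma\le\alpha$, say that $\mathbf{LR}(\alpha,\gamma)$ holds if there are $C,\xi,v>0$ such that
$$\|[A(t),B]\|\le C\|A\|\|B\|\exp\Big(-\xi\,\frac{d-vt^\alpha}{(1+t)^\gamma}\Big),\qquad d=x'-x,$$
for all $1\le x<x'\le N$, all $t>0$, and all observables $A$ at $x$ and $B$ at $x'$.

The bound called $\mathbf{LR}(\alpha)$ in [1] is $\mathbf{LR}(\alpha,0)$. For $\alpha\ge1$ it follows from the classical Lieb–Robinson theorem [3], so only $\alpha<1$ is at issue.

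### Previous results

Damanik, Lemm, Lukic and Yessen [1] state two theorems for the Fibonacci chain.

* Theorem 1: if $\lambda\ge8$, then $\mathbf{LR}(\alpha,0)$ holds for some $\alpha<1$.
* Theorem 2: for every $\lambda>0$, $\mathbf{LR}(\alpha,0)$ holds if $\alpha>\alpha_u^+$ and fails if $\alpha<\alpha_u^+$.

The detailed argument is in [2], and I know of no other. It combines the fermionic reduction of Hamza, Sims and Stolz [4], the contour method of Damanik and Tcheremchantsev [5, 6], Combes–Thomas estimates, and the hyperbolic theory of the trace map from Damanik, Gorodetski and Yessen [7]. Other frequencies are left to future work in [2].

The inequality $\alpha_u^+<1$ for $\lambda\ge8$ comes from [5, 6]. Its validity for all $\lambda>0$ is described as unknown in [1].

### Results

The theorems of [1] cannot be proved as printed.

**Theorem A.** *For all $\lambda,\omega,\phi$ as above and every $0\le\alpha<1$, the bound $\mathbf{LR}(\alpha,0)$ is false.*

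The error in [2] occurs after formula (33) of the arXiv version. There a factor $(1+\delta)^{-F_{M_1-M_0}}$ is bounded by a multiple of $e^{-\mu'(F_{M_1}-F_{M_0})}$, where the $F_k$ are the Fibonacci numbers. But $F_{M_1-M_0}$ is comparable to the quotient $F_{M_1}/F_{M_0}$, not to the difference.

The light cone discovered in [1, 2] is nevertheless correct. Here is the corrected main theorem.

**Theorem B.** *Let $\lambda,\omega,\phi$ be as above.*

*(i) If $\alpha_u^+<\beta\le1$, there are $C,c>0$ such that*
$$\|[A(t),B]\|\le C\|A\|\|B\|\,e^{\varepsilon t-c\varepsilon^\beta d}\tag{1}$$
*for all $0<\varepsilon\le1$, $t>0$ and $1\le x<x'\le N$, all $A$ supported in $[1,x]$, and all $B$ supported in $[x',N]$.*

*(ii) Let $0\le\gamma\le\alpha<1$ and $\beta_*=\gamma/(1-\alpha+\gamma)$. Then $\mathbf{LR}(\alpha,\gamma)$ holds if $\beta_*>\alpha_u^+$ and fails if $\beta_*<\alpha_u^+$. In particular, $\mathbf{LR}(\alpha,\alpha)$ holds if $\alpha>\alpha_u^+$ and fails if $\alpha<\alpha_u^+$.*

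So for $\alpha_u^+<\alpha<1$, the printed bound becomes true when $\xi$ is replaced by $\xi(1+t)^{-\gamma}$, and the sharp threshold for $\gamma$ is $\alpha_u^+(1-\alpha)/(1-\alpha_u^+)$. As in [1], nothing is claimed at the threshold itself.

For $\beta<1$, taking $\varepsilon=\min\{1,(cd/2t)^{1/(1-\beta)}\}$ in (1) gives
$$\|[A(t),B]\|\le C\|A\|\|B\|\exp\big(-c'\min\{d,\ (d/t^\beta)^{1/(1-\beta)}\}\big).$$

The last result gives the corrected Theorem 1 of [1], without the restriction $\lambda\ge8$.

**Theorem C.** *In the Fibonacci case, for every $\lambda>0$ and every $\omega$,*
$$\alpha_u^+\le\kappa:=\frac{\log22}{\log\big(21+\sqrt{1+\lambda^2/4}\big)}<1 .$$

For $\lambda\ge8$ the bounds of [5, 6] are numerically better. For small $\lambda$, the gap $1-\kappa$ has order $\lambda^2$. The same order appears in the lower bound $1-c\lambda^2$ of Damanik and Gorodetski [8] for the time-averaged exponents.

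To my knowledge, Theorem A, the sharp form and generality of Theorem B, and Theorem C at weak coupling are new.

### Method and credit

The argument of [2] identifies $\alpha_u^+$ with an expansion rate of the trace map. We avoid that step. By the definition of $\alpha_u^+$, an initial segment of the chain is hard to cross. A reflection symmetry shows that every somewhat longer segment is also hard to cross. Cramer's rule then multiplies the effects of these barriers.

Theorems B and C use only textbook facts and the Jordan–Wigner transformation [9]. The one outside theorem in the proofs, the vanishing of the Lyapunov exponent, is needed only for Theorem A.

Several ideas are borrowed. Lemma 1 is a variant of the reduction in [4], with an averaging trick as in [10]. Controlling transport by solutions at complex energies is the approach of [5, 6]. Splitting a Sturmian word into a reversed prefix and a prefix is due to Damanik and Lenz [11]. The quadratic forms in Section 5 come from Weyl theory and subordinacy theory; compare [12].

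## 2. Two general lemmas

This section applies to any bounded real field. Intervals consist of integers, and $(a,b)=\{a+1,\dots,b-1\}$. Let $H_I$ be the matrix on a finite interval $I$ with diagonal $(h_x)_{x\in I}$ and nearest-neighbour entries $1$. Put $U_t=e^{-itH_{[1,N]}}$. Constants $C,c>0$ may change from line to line.

**Lemma 1.** *If $A$ is supported in $[1,x]$ and $B$ in $[x',N]$, with $x<x'$, then*
$$\|[A(t),B]\|\le4\|A\|\|B\|\sum_{y\le x}\sum_{y'\ge x'}|U_{2t}(y,y')|.\tag{2}$$
*Moreover,*
$$\|[\sigma_1^1(t),\sigma_y^3]\|=2|U_{2t}(1,y)|.\tag{3}$$

*Proof.* The operators $f_y=\sigma_1^3\cdots\sigma_{y-1}^3(\sigma_y^1-i\sigma_y^2)/2$ satisfy the canonical anticommutation relations. Up to an additive constant, $\mathcal H_N=2\sum H_{[1,N]}(y,y')f_y^*f_{y'}$. Hence $f_y(t)=\sum_{y'}U_{2t}(y,y')f_{y'}$.

Consider the $2x$ operators $\Gamma=\zeta f_y+\bar\zeta f_y^*$ with $y\le x$ and $\zeta\in\{1,i\}$. They are anticommuting self-adjoint unitaries, and they generate the algebra of $[1,x]$. The maps $Y\mapsto\frac12(Y+\Gamma Y\Gamma)$ are commuting contractions, and each moves $Y$ by $\frac12\|[\Gamma,Y]\|$. If $\mathcal E$ is their product, then $\mathcal EY$ commutes with every $\Gamma$, hence with $A$. Taking $Y=B(-t)$ gives
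$$\|[A(t),B]\|=\|[A,Y-\mathcal EY]\|\le\|A\|\sum_\Gamma\|[\Gamma(t),B]\|.$$

Now $\Gamma(t)=\sum_{y'}(a_{y'}f_{y'}+\bar a_{y'}f_{y'}^*)$ with $a_{y'}=\zeta U_{2t}(y,y')$. The term with index $y'$ has norm $|a_{y'}|$, and it commutes with $B$ if $y'<x'$. This proves (2).

For (3), use the same expansion for $\sigma_1^1=f_1+f_1^*$. The operator $\sigma_y^3$ anticommutes with the term of index $y$ and commutes with the others. ∎

Suppose that $\mathbf{LR}(\alpha,\gamma)$ holds. Apply (3) at time $t/2$, let $N\to\infty$, and sum a geometric series. For $r\ge1$ and $t>0$ this gives
$$P(r,t)^{1/2}\le C(1+t)^\gamma\exp\Big(-\xi\,\frac{r-vt^\alpha}{(1+t)^\gamma}\Big).\tag{4}$$
(For $r\le vt^\alpha+1$, simply use $P\le1$.) Taking $r=t^b$ with $b>\alpha$, we obtain, as in [1],
$$\mathbf{LR}(\alpha,\gamma)\ \Longrightarrow\ \alpha_u^+\le\alpha.\tag{5}$$

From now on $z=E+i\varepsilon$, with $E\in\mathbb R$ and $0<\varepsilon\le1$. For a bounded self-adjoint operator $K$,
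$$(z-K)^{-1}=-i\int_0^\infty e^{iEt}e^{-\varepsilon t}e^{-itK}\,dt.\tag{6}$$

Put $G_I=(z-H_I)^{-1}$ and $p_I=\det(z-H_I)$, with $p_\emptyset=1$. For fixed $z$, the number $p_I$ depends only on the word $(h_x)_{x\in I}$, and it is unchanged when that word is reversed. We have $\|G_I\|\le1/\varepsilon$, and Cramer's rule gives
$$G_{(a,b)}(x,y)=\frac{p_{(a,x)}\,p_{(y,b)}}{p_{(a,b)}}\qquad(a<x\le y<b).\tag{7}$$

**Lemma 2.**

*(a) If $I\subset J$, then $|p_I|\le\varepsilon^{-2}|p_J|$.*

*(b) If $I$ and $J$ are adjacent, then $|p_{I\cup J}|\le2\varepsilon^{-2}|p_I||p_J|$.*

*(c) For $n\ge2$ and $T>0$,*
$$|p_{[1,n]}|^{-1}\le2\varepsilon^{-2}\Big(\sup_{0<t\le T}P(n-1,t)^{1/2}+e^{-\varepsilon T}\Big).$$

*Empty intervals are allowed in (a) and (b).*

*Proof.* Take $y=b-1$ or $x=a+1$ in (7). This shows that deleting a final or an initial segment multiplies $|p|$ by at most $1/\varepsilon$, which gives (a).

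It also gives (b). Indeed, for nonempty intervals $p_{I\cup J}=p_Ip_J-p_{I'}p_{J'}$, where $I'$ and $J'$ omit the two sites at the junction. The empty case is trivial.

For (c), let $\psi=(z-H)^{-1}\delta_1$. On $[1,n]$ we have $(z-H_{[1,n]})\psi=\delta_1+\psi_{n+1}\delta_n$. Therefore
$$\psi_n=p_{[1,n]}^{-1}+G_{[1,n]}(n,n)\,\psi_{n+1}.$$
By (6), both $|\psi_n|$ and $|\psi_{n+1}|$ are at most $\varepsilon^{-1}$ times the bracket in (c). ∎

## 3. Proof of Theorem A

Suppose that $\mathbf{LR}(\alpha,0)$ holds with $\alpha<1$. Fix $z$, and use (4) and Lemma 2(c) with $T=\xi n/\varepsilon$. Then
$$|p_{[1,n]}|^{-1}\le C\varepsilon^{-2}\exp\big(-\xi n+\xi v(\xi n/\varepsilon)^\alpha\big).$$
Since $\alpha<1$, it follows that
$$\liminf_{n\to\infty}\frac1n\log|p_{[1,n]}(E+i\varepsilon)|\ge\xi\qquad\text{for all }E\in\mathbb R,\ 0<\varepsilon\le1.\tag{8}$$

For a word $w=w_1\dots w_m$, define the transfer matrix
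$$M_w(z)=\begin{pmatrix}z-w_m&-1\\1&0\end{pmatrix}\cdots\begin{pmatrix}z-w_1&-1\\1&0\end{pmatrix}.$$
We use the following result of Damanik and Lenz [11, Theorem 1 and Lemma 4.1], valid for all $\lambda>0$, all $\omega$ and all irrational $\phi$.

> If $E$ is in the spectrum of the whole-line operator with potential $h$, then $|w|^{-1}\log\|M_w(E)\|\to0$ as $|w|\to\infty$, uniformly over the subwords $w$ of $h$.

Fix such an $E$. Choose $m$ so that $\|M_w(E)\|<e^{\xi m/2}$ for all subwords of length $m$. There are finitely many of them, so the same inequalities hold at $z=E+i\varepsilon$ for some small $\varepsilon>0$.

The determinant $p_{[1,km]}(z)$ is the upper left entry of a product of $k$ such matrices. Hence $|p_{[1,km]}(z)|\le e^{\xi km/2}$ for all $k$, contradicting (8). ∎

## 4. Proof of Theorem B

Call $\beta\in(0,1]$ a **barrier exponent** if, for all sufficiently small $\varepsilon$ and all $E\in\mathbb R$, some interval $I$ satisfies
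$$|I|\le\varepsilon^{-\beta},\qquad|p_I(E+i\varepsilon)|\ge\varepsilon^{-31}.\tag{9}$$
The interval may depend on $E$ and $\varepsilon$. By (7), the second inequality says that the Green function of $I$ from one end to the other is small.

### Step 1. Every $\beta\in(\alpha_u^+,1]$ is a barrier exponent

Choose $b\in(\alpha_u^+,\beta)$. Apply Lemma 2(c) with $n=\lfloor\varepsilon^{-\beta}\rfloor$ and $T=(n-1)^{1/b}$.

* For $\sqrt n\le t\le T$, we have $P(n-1,t)\le P(t^b,t)\le C_kn^{-k}$ for every $k$.
* For $t\le\sqrt n$, Taylor's formula gives $P(n-1,t)^{1/2}\le(\sqrt n\|H\|)^{n-1}/(n-1)!$, because $H^j\delta_1$ is supported in $[1,n-1]$ for $j\le n-2$.
* Finally, $\varepsilon T\ge c\varepsilon^{1-\beta/b}$ for small $\varepsilon$, and $1-\beta/b<0$.

So $|p_{[1,n]}|^{-1}=O(\varepsilon^k)$ for every $k$, uniformly in $E$. Thus $I=[1,n]$ satisfies (9).

### Step 2. One barrier makes every long interval a barrier

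This is the only step that uses the form of the field. Let
$$s_j=\lambda\chi_{[1-\phi,1)}(\{j\phi\}),\qquad j\in\mathbb Z,$$
be the field at phase zero. The reflection $\theta\mapsto-\phi-\theta$ of $\mathbb R/\mathbb Z$ preserves the open arc $(-\phi,0)$. The point $j\phi$ is an endpoint of that arc only for $j=-1,0$. Hence
$$s_{-1}=\lambda,\qquad s_0=0,\qquad s_{-1-j}=s_j\quad(j\ge1).\tag{10}$$
Fix $n_0$ such that $s_1\dots s_{n_0}$ contains both letters $0$ and $\lambda$.

**Lemma 3.** *If $|J|\ge3\max\{|I|,n_0\}$, then $|p_I|\le8\varepsilon^{-14}|p_J|^4$.*

*Proof.* Observe that
$$h_x=\lambda\iff\theta_{x+1}<\theta_x.\tag{11}$$
Given an interval $[a,b]$, let $x_0$ minimize $\theta_x$ over $[a,b+1]$. On that range $\{(x-x_0)\phi\}=\theta_x-\theta_{x_0}$, so (11) gives $h_x=s_{x-x_0}$ on $[a,b]$. Thus every subword of $h$ has the form
$$s_{-k}\dots s_{l-1}\qquad(k,l\ge0).$$

Put $n=\lfloor|J|/3\rfloor$ and $w=s_1\dots s_n$. For the word on $J$, we have $k>n$ or $l>n$. By (10), it contains $w$ or the reversal of $w$.

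For the word on $I$, we have $k,l\le n$. Cut it into four possibly empty pieces, according to whether the index is at most $-2$, equal to $-1$, equal to $0$, or at least $1$. Up to reversal, each piece is a subword of $w$, and so occurs in $J$. By Lemma 2(a), its determinant has modulus at most $\varepsilon^{-2}|p_J|$. Lemma 2(b) now gives $|p_I|\le(2\varepsilon^{-2})^3(\varepsilon^{-2}|p_J|)^4$. ∎

### Step 3. Every barrier exponent $\beta$ satisfies (1)

Let $\varepsilon\le\varepsilon_0$, with $\varepsilon_0\le1/8$ sufficiently small. Put $L=\lceil3\varepsilon^{-\beta}\rceil+1\le5\varepsilon^{-\beta}$. By (9) and Lemma 3,
$$|p_J|\ge\varepsilon^{-4}\qquad\text{for all }E\in\mathbb R\text{ and all }|J|\ge L-1.\tag{12}$$

Let $1\le y<y'\le N$ with $m=\lfloor(y'-y)/L\rfloor\ge1$. Choose $y=y_0<y_1<\dots<y_m=y'$ with all gaps at least $L$, and set $y_{-1}=0$. By (7),
$$g_j:=G_{(y_{j-1},N+1)}(y_j,y_j)=\frac{p_{(y_{j-1},y_j)}\,p_{(y_j,N+1)}}{p_{(y_{j-1},N+1)}}\qquad(0\le j\le m).$$
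The product of these numbers telescopes, and we get
$$G_{[1,N]}(y,y')=\frac{g_0g_1\cdots g_m}{p_{(y_0,y_1)}\cdots p_{(y_{m-1},y_m)}}.$$

The spectral theorem gives $|g_j|\le1/\varepsilon$ and $\int_{\mathbb R}|g_j|^2dE\le\pi/\varepsilon$. Use Cauchy–Schwarz for $g_0g_m$, the pointwise bound for the other $g_j$, and (12) for the denominator. The result is
$$\int_{\mathbb R}|G_{[1,N]}(y,y')|\,dE\le\pi\varepsilon^{3m}.$$
Fourier inversion in (6) yields
$$|U_t(y,y')|\le e^{\varepsilon t}\varepsilon^{3\lfloor(y'-y)/L\rfloor}.$$

Insert this in (2), with $\|A\|=\|B\|=1$. If $q=\lfloor d/L\rfloor\ge1$, then
$$\|[A(t),B]\|\le4e^{2\varepsilon t}\varepsilon^{3q}\Big(\sum_{k\ge0}\varepsilon^{3\lfloor k/L\rfloor}\Big)^2\le Ce^{2\varepsilon t}\varepsilon^{3q-2}\le Ce^{2\varepsilon t-q}.$$
Here we used $L\le5/\varepsilon$. The final bound is trivial for $q=0$.

Since $q\ge\varepsilon^\beta d/5-1$, the commutator is at most $Ce^{2\varepsilon t-\varepsilon^\beta d/5}$ for all $\varepsilon\le\varepsilon_0$. Replacing $\varepsilon$ by $\varepsilon_0\varepsilon$ gives (1) for all $\varepsilon\le1$. Together with Step 1, this proves part (i).

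Taking $\varepsilon=1/(1+t)$ in (1) gives $\mathbf{LR}(\beta,\beta)$. By (5), therefore,
$$\text{every barrier exponent is at least }\alpha_u^+.\tag{13}$$

### Step 4. Proof of part (ii)

Put $\tau=1-\alpha+\gamma$, so that $\beta_*=\gamma/\tau<1$.

Suppose first that $\beta_*>\alpha_u^+$. Use (1) with $\beta=\beta_*$ and $\varepsilon=(1+t)^{-\tau}$. Then $\varepsilon^\beta=(1+t)^{-\gamma}$ and $\varepsilon t\le t^\alpha(1+t)^{-\gamma}$. This gives $\mathbf{LR}(\alpha,\gamma)$ with $\xi=c$ and $v=1/c$.

Conversely, suppose that $\mathbf{LR}(\alpha,\gamma)$ holds. We must show that $\alpha_u^+\le\beta_*$. If $\gamma=\alpha$, this is (5).

Let $\gamma<\alpha$ and fix $\beta\in(\beta_*,1]$. Put $T=\varepsilon^{-1/\tau}$ and $n=\lceil2vT^\alpha\rceil+1$. Since $\varepsilon T=T^{\alpha-\gamma}$, Lemma 2(c) and (4) give
$$\log|p_{[1,n]}|\ge cT^{\alpha-\gamma}$$
for small $\varepsilon$, uniformly in $E$.

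Cut $[1,n]$ into $O(1+T^{\alpha-\tau\beta})$ intervals of length at most $\varepsilon^{-\beta}$. If none of them satisfied (9), Lemma 2(b) would give
$$\log|p_{[1,n]}|\le C(1+T^{\alpha-\tau\beta})\log T.$$
For small $\varepsilon$ this is impossible, because $\tau\beta>\gamma$ and $\alpha>\gamma$. So $\beta$ is a barrier exponent. Apply (13) and let $\beta\downarrow\beta_*$. ∎

**Remark.** The proof of Lemma 3 allows $I$ and $J$ to be taken at different phases. A barrier exponent for one phase therefore gives (1) for all phases, with the same constants.

## 5. Proof of Theorem C

Now let $\phi=(\sqrt5-1)/2$. By (13), it suffices to show that every $\beta\in(\kappa,1]$ is a barrier exponent.

Fix $z$, and consider the two-dimensional space of solutions of
$$u_{x+1}+u_{x-1}+h_xu_x=zu_x\qquad(x\in\mathbb Z).$$
The coordinates $(u_{x+1},u_x)$ at different $x$ are related by matrices of determinant one. So a Hermitian form on this space has a well-defined determinant. For $|I|\ge2$, put
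$$Q_I(u)=\sum_{x\in I}|u_x|^2,\qquad D(I)=\sqrt{\det Q_I}\ge1 .$$
For adjacent intervals, Minkowski's determinant inequality for positive $2\times2$ matrices gives
$$D(I\cup J)\ge D(I)+D(J).\tag{14}$$
We show that $D$ grows superlinearly, and then that a large $D$ produces a barrier.

### Step 1. A gain at each centre of reflection

Let $n\ge2$. Suppose that $I\cup J$ carries the word $s_{-n}\dots s_{n-1}$, with $I$ its left half and $J$ its right half. We claim that
$$D(I\cup J)\ge\sqrt{4+\lambda^2}\,D(J).\tag{15}$$

Relabel the sites so that $J=[0,n-1]$. By (10), there is a single invertible matrix $R$ such that
$$Q_J(u)=\Big\|R\binom{u_1}{u_0}\Big\|^2,\qquad Q_I(u)=\Big\|R\binom{u_{-2}}{u_{-1}}\Big\|^2.$$
The equations at the sites $-1$ and $0$ give
$$\binom{u_1}{u_0}=W\binom{u_{-2}}{u_{-1}},\qquad W=\begin{pmatrix}-z&z(z-\lambda)-1\\-1&z-\lambda\end{pmatrix}.$$
For every $z$ we have $\det W=-1$ and $\operatorname{tr}W=-\lambda$, so $\operatorname{tr}W^2=\lambda^2+2$. With $S=RWR^{-1}$,
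$$\frac{D(I\cup J)^2}{D(J)^2}=\det(1+S^*S)=2+\operatorname{tr}S^*S\ge2+|\operatorname{tr}S^2|=4+\lambda^2.$$
This proves (15).

### Step 2. Centres are frequent

We claim that among any $18n$ consecutive sites there is an $x$ with $h_{x+k}=s_k$ for $-n\le k<n$.

If $j$ is the integer nearest to $k\phi$, where $k\ge1$, then
$$1\le|j^2+jk-k^2|=|j-k\phi|\,|j-k\phi+k\sqrt5|\le3k\,|j-k\phi|.$$
Hence $\{k\phi\}\le1-1/(3n)$ for $|k|\le n$. If $\theta_x<1/(3n)$, it follows that $\theta_{x+k}=\theta_x+\{k\phi\}$ for $|k|\le n$. By (11), such an $x$ has the required property.

To find one, choose a Fibonacci number $q\in[9n,18n]$. Its predecessor $q'$ is coprime to $q$ and satisfies $|\phi-q'/q|<q^{-2}$. So any $q$ consecutive points $\theta_x$ are obtained from $q$ equally spaced points on the circle by moving each less than $1/q$. One of them therefore lies in $(0,3/q)\subset(0,1/(3n))$.

### Step 3. Superlinear growth

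For $n\ge2$, let $\mu_n=\inf_{|I|\ge n}D(I)/|I|$. Splitting into intervals of length two or three and using (14) gives $\mu_2\ge1/3$.

Let $22n\le|I|<44n$. By Step 2, $I$ contains the word $s_{-n}\dots s_{n-1}$ with at least $n$ sites to spare on each side. By (14) and (15),
$$D(I)\ge\mu_n(|I|-2n)+\sqrt{4+\lambda^2}\,\mu_nn\ge\rho\,\mu_n|I|,\qquad\rho=1+\frac{\sqrt{4+\lambda^2}-2}{44}.$$
Every longer interval splits into intervals of this kind. Hence $\mu_{22n}\ge\rho\mu_n$.

Intervals of length $2\cdot22^k$ therefore have $D\ge\frac23(22\rho)^k$. Note that $22=(22\rho)^\kappa$. Take the least $k\ge0$ with $(22\rho)^k\ge1/\varepsilon$, and put $\ell=2\cdot22^k$. Then
$$\ell\le44\varepsilon^{-\kappa},\qquad 2\varepsilon D(I)\ge1\quad\text{whenever }|I|=\ell.\tag{16}$$

### Step 4. From growth to a barrier

The flux $\Phi_x(u)=\operatorname{Im}(u_{x+1}\bar u_x)$ is an indefinite Hermitian form of determinant $-1/4$. Multiply the difference equation by $\bar u_x$, take imaginary parts, and sum over $I=[a+1,b]$. This gives
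$$\Phi_b=\Phi_a+\varepsilon Q_I.$$

Take $|I|=\ell$. Let $\nu_+>0>\nu_-$ be the eigenvalues of $\Phi_a$ relative to the positive form $Q_I$. By (16),
$$\nu_+|\nu_-|=\frac1{4D(I)^2}\le\varepsilon^2.$$
The eigenvalues of $\Phi_b$ relative to $Q_I$ are $\nu_\pm+\varepsilon$. Since $\Phi_b$ is indefinite, $|\nu_-|>\varepsilon$, and so $\nu_+<\varepsilon$. Thus $\Phi_a\le\varepsilon Q_I$, that is,
$$\Phi_{a+\ell}\ge2\Phi_a.$$

Apply this to the solution with $u_0=0$ and $u_1=1$, for which $u_{n+1}=p_{[1,n]}$. Its flux $\Phi_n(u)=\varepsilon\sum_{x=1}^n|u_x|^2$ is nondecreasing, and $\Phi_1(u)=\varepsilon$. Also
$$\Phi_n(u)^2\le|u_{n+1}|^2|u_n|^2\le|p_{[1,n]}|^2\,\Phi_n(u)/\varepsilon.$$
Consequently, for every $E\in\mathbb R$,
$$|p_{[1,n]}|^2\ge\varepsilon\,\Phi_n(u)\ge\varepsilon^2\,2^{\lfloor(n-1)/\ell\rfloor}.$$

Let $\kappa<\beta\le1$ and $n=\lfloor\varepsilon^{-\beta}\rfloor$. By (16), the right side grows faster than every power of $1/\varepsilon$. So $[1,n]$ satisfies (9) for small $\varepsilon$, and $\beta$ is a barrier exponent. By (13), $\alpha_u^+\le\kappa$. ∎
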